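\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The colorful Borsuk--Ulam theorem via doubly stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\small
We give a short proof of the colorful Borsuk--Ulam theorem of Frick and Wellner. One application of the classical Borsuk--Ulam theorem to an explicit map produces a doubly stochastic matrix, and Birkhoff's theorem supplies the required permutation. The proof uses no triangulations, coverings, mapping degrees, or limits. The same method shows that one row of the matrix need not be known in advance, and it proves the colorful version of Fan's covering theorem.
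\end{abstract}

\maketitle

\section{Introduction}

A \emph{colorful} theorem takes several instances of the hypothesis of a classical result and reaches its conclusion using one contribution from each. B\'ar\'any's colorful Carath\'eodory theorem~\cite{Barany} and Gale's colorful KKM theorem~\cite{Gale} are well-known examples. Frick and Wellner~\cite{FW1} found such a version of the Borsuk--Ulam theorem, in which the instances are the rows of a matrix-valued map.

The statement requires some terminology. Call an entry of a real matrix \emph{leading} if no entry in its row has larger absolute value. A matrix has \emph{rows in intersecting cube facets} if any two leading entries that lie in the same column and in different rows have positive product. A map $f$ on the sphere~$S^d$ is \emph{odd} if $f(-x)=-f(x)$ for all~$x$, and we write $[n]=\{1,\dots,n\}$.

\begin{thm}[Frick and Wellner~{\cite[Thm.~1.1]{FW1}}]
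\label{thm:main}
Let $f\colon S^d\to\R^{(d+1)\times(d+1)}$ be continuous and odd. Then for some $x\in S^d$ one of the following holds: The matrix $f(x)$ does not have rows in intersecting cube facets, or there is a permutation $\pi$ of $[d+1]$ such that $f(x)_{\pi(j)j}$ is a non-negative leading entry for every $j\in[d+1]$.
\end{thm}

Here we deduce Theorem~\ref{thm:main} directly from the Borsuk--Ulam theorem. We discard the entries of $f(x)$ that are not close to leading, and scale each row so that its absolute values add up to one. At some point of the sphere all column sums agree. If the rows lie in intersecting cube facets, nothing cancels within a column, so up to sign the matrix is doubly stochastic. Its support then contains a permutation. The full proof is in Section~\ref{sec:proof}.

Small changes to this argument give two further results, neither of which is needed for Theorem~\ref{thm:main}:

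\begin{compactenum}[(a)]
\item The point $x$ can be chosen without looking at the last row of~$f$; see Theorem~\ref{thm:hidden} and Remark~\ref{rem:hidden}.
\item We reprove the colorful version of Fan's covering theorem~\cite[Thm.~3.3]{FW1}, from which Theorem~\ref{thm:main} was originally derived; see Theorem~\ref{thm:cover}.
\end{compactenum}

The earlier proofs that we know of all pass through coverings and fine triangulations of the sphere. In~\cite{FW1} a version of Fan's labeling lemma~\cite{Fan} is obtained from the fact that odd self-maps of $S^d$ have odd degree. Following Su~\cite{Su}, the lemma is applied to barycentric subdivisions of symmetric triangulations, with each vertex labeled from the covering that corresponds to the dimension of its face. Letting the mesh tend to zero gives the covering theorem, and Theorem~\ref{thm:main} follows by turning the rows of $f$ into coverings. A later argument of Frick and Wellner~\cite[Thm.~2.6 and Sec.~3.1]{FW2} replaces the labeling lemma by piecewise linear maps and Radon partitions, and keeps the coverings, the subdivisions, and the limit. Sober\'on~\cite{Soberon} proves more general covering theorems by extending maps over the skeleta of ever finer triangulations. Our proof has none of these steps. Its only additional ingredient is Birkhoff's theorem.

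The idea of adding up the contributions of all colors and then extracting a permutation from a doubly stochastic matrix is due to Gale~\cite{Gale}, who used it for coverings of the simplex. Asada et al.~\cite[Thm.~3.6]{Asada} extended it to allow one hidden covering, and (a) is modeled on their result. Karasev~\cite[Thm.~10]{Karasev} combined partitions of unity with Hall's theorem in a covering theorem of Borsuk--Ulam type for product spaces. What we add is the observation that Gale's method tolerates weights of both signs, because the condition on cube facets is just what prevents cancellation.

\section{Preliminaries}

All maps are continuous. For a matrix-valued map $f$ we write $f_{ij}(x)$ for the entry of $f(x)$ in row~$i$ and column~$j$. A \emph{transversal} of a square matrix is a choice of entries, one in each row and one in each column. A square matrix is \emph{doubly stochastic} if it is non-negative and each row and each column sums to one. We rely on two classical theorems.

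\begin{thm}[Borsuk--Ulam theorem~\cite{Borsuk}]
\label{thm:BU}
For every odd map $h\colon S^d\to\R^{d+1}$ there is an $x\in S^d$ with $h_1(x)=\dots=h_{d+1}(x)\ge 0$.
\end{thm}

This is the usual statement, that every odd map $S^d\to\R^d$ has a zero, applied to the map $(h_1-h_{d+1},\dots,h_d-h_{d+1})$. If the common value is negative, replace $x$ by~$-x$.

\begin{thm}[Birkhoff~\cite{Birkhoff}]
\label{thm:birkhoff}
Every doubly stochastic matrix is a convex combination of permutation matrices. In particular, each of its positive entries belongs to a transversal of positive entries.
\end{thm}

For Theorem~\ref{thm:main} a single transversal of positive entries suffices. Its existence is immediate from Hall's marriage theorem~\cite{Hall}: Any $r$ rows have total weight~$r$, so their positive entries meet at least $r$ columns.

\section{Proof of the colorful Borsuk--Ulam theorem}
\label{sec:proof}

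\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d=0$ choose $x$ with $f(x)\ge0$. Let $d\ge1$ and suppose that neither alternative holds at any point. Then no $f(x)$ has a zero row, since such a row has a leading entry $0$ in every column and would give the first alternative. Dividing each row by its sup-norm, we may therefore assume that all leading entries are~$\pm1$.

By assumption the finitely many continuous functions
\[
\min\{f_{ij}(x),\,-f_{\ell j}(x)\}\quad (i,j,\ell\in[d+1])
\qquad\text{and}\qquad
\min_j f_{\pi(j)j}(x)\quad(\pi\text{ a permutation})
\]
are everywhere less than~$1$. As $S^d$ is compact, they have a common upper bound $t\in(0,1)$. Thus for every $x\in S^d$:
\begin{compactenum}[(i)]
\item no column of $f(x)$ contains both an entry $>t$ and an entry $<-t$;
\item no transversal of $f(x)$ consists of entries $>t$.
\end{compactenum}

Let $\varphi(s)=\max\{s-t,0\}+\min\{s+t,0\}$. This function is odd and continuous, positive exactly for $s>t$, and negative exactly for $s<-t$. Define
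\begin{equation}
\label{eq:g}
g_{ij}(x)=\frac{\varphi(f_{ij}(x))}{\sum_{k}|\varphi(f_{ik}(x))|}.
\end{equation}
Each row of $f(x)$ has an entry $\pm1$, so the denominator is positive and $g$ is an odd map. Apply Theorem~\ref{thm:BU} to the column sums of~$g$. This gives a point $x$ at which all columns of $g(x)$ have the same sum $c\ge0$.

A column of $g(x)$ with a negative entry would also have a positive entry, contrary to~(i). Hence $g(x)$ is non-negative, and by~\eqref{eq:g} its rows sum to one. Adding all entries shows $c=1$, so $g(x)$ is doubly stochastic. By Theorem~\ref{thm:birkhoff} it has a transversal of positive entries. The corresponding entries of $f(x)$ all exceed~$t$, which contradicts~(ii).
\end{proof}

\section{A hidden row and the colorful covering theorem}

The argument above uses that the matrix is square only in its final step. With one row fewer it gives the following analogue of the strong colorful KKM theorem of Asada et al.~\cite{Asada}.

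\begin{thm}
\label{thm:hidden}
Let $d\ge1$, and let $f\colon S^d\to\R^{d\times(d+1)}$ be an odd map such that every $f(x)$ has rows in intersecting cube facets and no zero row. Then there is an $x\in S^d$ with the following property: For every $r\in[d+1]$ there is a bijection $\pi_r\colon[d+1]\setminus\{r\}\to[d]$ such that $f_{\pi_r(j)j}(x)$ is a positive leading entry for all $j\ne r$.
\end{thm}

\begin{proof}
Scale the rows so that all leading entries are $\pm1$, and suppose that there is no such~$x$. Then for each of the finitely many families of bijections $(\pi_r)_{r\in[d+1]}$ the function $\min_r\min_{j\ne r}f_{\pi_r(j)j}(x)$ is everywhere less than~$1$. Choose $t\in(0,1)$ large enough that it bounds these functions from above and that (i) holds. Define $g$ by~\eqref{eq:g}. As before, there is an $x$ such that $g(x)$ is non-negative, with row sums one and equal column sums. These column sums are now~$\frac{d}{d+1}$.

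Appending a row with all entries $\frac1{d+1}$ makes $g(x)$ doubly stochastic. By Theorem~\ref{thm:birkhoff}, for every $r$ the $r$th entry of the new row belongs to a transversal of positive entries. The other entries of this transversal define a bijection $\pi_r$ with $f_{\pi_r(j)j}(x)>t$ for all $j\ne r$. This contradicts the choice of~$t$.
\end{proof}

\begin{rem}
\label{rem:hidden}
Let $d\ge1$, and let $f$ be a map as in Theorem~\ref{thm:main} for which the first alternative never occurs. Take the point $x$ that Theorem~\ref{thm:hidden} gives for the first $d$ rows of~$f$. The last row of $f(x)$ has a leading entry in some column~$r$. Any $\pi_{r'}$ with $r'\ne r$ shows that this column contains a positive leading entry of another row. So the leading entry of the last row is positive too, and it completes $\pi_r$ to the permutation required in Theorem~\ref{thm:main}.
\end{rem}

We turn to coverings. In the next theorem a set may meet its own antipodal image, so a column can carry weights of both signs. All weights in such a column come from a single row, and this is enough to obtain a doubly stochastic matrix.

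\begin{thm}[Frick and Wellner~{\cite[Thm.~3.3]{FW1}}]
\label{thm:cover}
Let $A_{ij}\subseteq S^d$, for $i,j\in[d+1]$, be closed sets with $\bigcup_j\big(A_{ij}\cup(-A_{ij})\big)=S^d$ for every~$i$, and with $A_{ij}\cap(-A_{\ell j})=\emptyset$ for all $j$ and all $i\ne\ell$. Then for any signs $s_1,\dots,s_{d+1}\in\{-1,+1\}$ there is a permutation $\pi$ of $[d+1]$ with $\bigcap_j s_jA_{\pi(j)j}\ne\emptyset$.
\end{thm}

\begin{proof}
The sets $s_jA_{ij}$ satisfy the same hypotheses, so we may take all $s_j=+1$. Suppose that $\bigcap_jA_{\pi(j)j}=\emptyset$ for every~$\pi$. By compactness there is an $\varepsilon>0$ such that the open $\varepsilon$-neighborhoods $U_{ij}$ of the sets $A_{ij}$ still satisfy $\bigcap_jU_{\pi(j)j}=\emptyset$ for every~$\pi$, and $U_{ij}\cap(-U_{\ell j})=\emptyset$ for $i\ne\ell$. Let $u_{ij}(x)=\max\{\varepsilon-\dist(x,A_{ij}),0\}$, with $u_{ij}=0$ if $A_{ij}$ is empty, and define
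\[
p_{ij}(x)=\frac{u_{ij}(x)}{\sum_k\big(u_{ik}(x)+u_{ik}(-x)\big)}.
\]
The denominator is positive by the covering hypothesis, and $p_{ij}(x)>0$ exactly for $x\in U_{ij}$. Theorem~\ref{thm:BU} gives an $x$ such that, for $P=p(x)$ and $Q=p(-x)$, all columns of $P-Q$ have the same sum $c\ge0$. The rows of $P+Q$ sum to one, so adding all entries shows $c\le1$.

If column $j$ of $Q$ is zero, then column $j$ of $P+Q$ sums to $c\le1$. Otherwise column $j$ of $P$ is non-zero as well, because $c\ge0$. Since $P_{ij}>0$ and $Q_{\ell j}>0$ imply $x\in U_{ij}\cap(-U_{\ell j})$ and thus $i=\ell$, both columns are supported in one and the same row. Again column $j$ of $P+Q$ sums to at most one. The $d+1$ column sums add up to $d+1$, so $P+Q$ is doubly stochastic. We have also seen that $Q_{ij}>0$ implies $P_{ij}>0$. Theorem~\ref{thm:birkhoff} therefore yields a permutation $\pi$ with $P_{\pi(j)j}>0$ for all~$j$. Then $x\in\bigcap_jU_{\pi(j)j}$, a contradiction.
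\end{proof}

\end{document}
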